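\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\vn}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\begin{document}
\title[Moist primitive equations without vertical dissipation]{Global well-posedness for the moist primitive equations with phase changes without vertical viscosity and diffusivity}
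\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the primitive equations of the atmosphere coupled to a Kessler-type model for water vapor, cloud water and rain water. Hittmeir, Klein, Li and Titi proved global well-posedness for $H^1$ data when all five evolution equations have both horizontal and vertical dissipation. We show that vertical dissipation is not needed: any of the five vertical coefficients, or all of them, may vanish. The class of data is enlarged as well. The initial velocity and its vertical derivative need only be square integrable. The temperature and the mixing ratios need only be bounded, with square integrable vertical total variation, so they may have jumps. The non-Lipschitz evaporation rate and the sedimentation of rain are handled together by estimates that are of $L^1$ type in the vertical and of $L^2$ type in the horizontal variables. A logarithmic inequality for the velocity removes the condition $\pa_pu\in L^m$, $m>2$, on the initial data, which earlier large-data results with only horizontal viscosity required even for dry flows.
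\end{abstract}
\maketitle

\section{Introduction}
Turbulent mixing in the large-scale atmosphere is much stronger along pressure surfaces than across them. One would therefore like a well-posedness theory for moist flows that does not rely on vertical eddy viscosity or diffusivity. We give such a theory for the warm cloud model of Klein and Majda \cite{KM}, which is based on the microphysics of Kessler \cite{Ke}.

Hittmeir, Klein, Li and Titi analyzed this model for a given velocity in \cite{HKLT17}. In \cite{HKLT} they coupled it to the primitive equations and, using the method of Cao and Titi \cite{CT}, obtained unique global strong solutions under full dissipation. Partial dissipation was left there for future work. A model with one moisture variable had been treated in \cite{CZ}. Refined thermodynamics with a given velocity is studied in \cite{HKLT23}, and compressible variants in \cite{BHMZ,MZ}. The closest result with partial dissipation that we know of is due to Tan and Liu \cite{TL}. For a related model, whose evaporation rate is Lipschitz in the rain water, they remove the vertical viscosity. They keep full diffusion in all four scalar equations, and they take the initial velocity in $H^1\cap L^\infty$ with vertical derivative in $L^m$, $m>2$.

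For dry flows with only horizontal dissipation, Cao, Li and Titi proved global well-posedness in a periodic box, first for $H^2$ data \cite{CLT16} and then for $H^1\cap L^\infty$ data with the same $L^m$ condition \cite{CLT17}. Hussein, Saal and Wrona \cite{HSW} treated the velocity equation in a cylinder with no-slip walls. They also need $m>2$ for large global solutions, and their result for $m=2$ is local. The value $m=2$ is reached in \cite{LY,WZ} without vertical thermal diffusion, but with full viscosity.

Here we allow every vertical coefficient to vanish, keep the non-Lipschitz evaporation rate of \cite{HKLT}, take $m=2$, and admit discontinuous temperature and moisture profiles.

\subsection{Governing equations}
We use horizontal coordinates $x\in\mathbb R^2$ and the pressure $p$ as vertical coordinate. The operators $\nabla$, $\dv$ and $\Delta$ always act on $x$ only. The horizontal velocity $u$, the vertical velocity $\omega$ and the geopotential $\Phi$ satisfy
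\begin{gather}
\pa_tu+u\cdot\nabla u+\omega\pa_pu+fu^\perp+\nabla\Phi=\mathcal D_uu,\label{eq.u}\\
\pa_p\Phi+\frac{RT}{p}=0,\qquad \dv u+\pa_p\omega=0.\label{eq.div}
\end{gather}
With $D_t=\pa_t+u\cdot\nabla+\omega\pa_p$ and $\kappa=R/c_p$, the temperature $T$ and the mixing ratios $q_v,q_c,q_r$ of vapor, cloud water and rain water satisfy
\begin{equation}\label{eq.moist}
\begin{aligned}
D_tT-\kappa\frac{\omega T}{p}-\mathcal D_TT&=\cS_T:=\frac L{c_p}(S_{cd}-S_{ev}),\\
D_tq_v-\mathcal D_vq_v&=\cS_v:=S_{ev}-S_{cd},\\
D_tq_c-\mathcal D_cq_c&=\cS_c:=S_{cd}-S_{ac}-S_{cr},\\
D_tq_r+V\pa_p\Big(\frac{p\,q_r}{R\bar T}\Big)-\mathcal D_rq_r&=\cS_r:=S_{ac}+S_{cr}-S_{ev}.
\end{aligned}
\end{equation}
Here $R,c_p,L,g>0$, $f\in\mathbb R$ and the fall speed $V\ge0$ are constants, $\bar T(p)$ is a smooth positive profile, and
\[
\mathcal D_*=\mu_*\Delta+\nu_*\pa_p(a\,\pa_p),\qquad a=\Big(\frac{gp}{R\bar T}\Big)^2,\qquad \mu_*>0,\quad \nu_*\ge0 .
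\]
In \cite{HKLT} all $\nu_*$ are positive.

We put $q_T=T$ and $q=(q_j)$, where $j$ ranges over $\{T,v,c,r\}$. Let $\pi_T=p^\kappa$ and $\rho_r=Vp/(R\bar T)$, and let $\pi_j=1$ and $\rho_j=0$ in all other cases. Then \eqref{eq.moist} reads
\begin{equation}\label{eq.q}
\pa_tq_j+u\cdot\nabla q_j+\pi_j\omega\,\pa_p(q_j/\pi_j)+\pa_p(\rho_jq_j)=\mathcal D_jq_j+\cS_j(p,q).
\end{equation}

\subsection{The source terms}
The rates of evaporation, collection, autoconversion and condensation are those of \cite{HKLT}:
\begin{align*}
S_{ev}&=C_{ev}T\,q_r^\beta\,(q_{vs}-q_v)^+,&S_{cr}&=C_{cr}q_cq_r,\\
S_{ac}&=C_{ac}(q_c-q_{ac}^*)^+,&S_{cd}&=C_{cd}(q_v-q_{vs})q_c+C_{cn}(q_v-q_{vs})^+ .
\end{align*}
All constants are nonnegative, and $\beta\in(0,1]$. The saturation mixing ratio $q_{vs}(p,T)\ge0$ is bounded and Lipschitz. It vanishes for $T\le T_A$ and for $T\ge T_B$, where $0\le T_A\le T_B$.

On the set where $T\ge0$ and $0\le q_v,q_c,q_r\le M$, the function
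\[
E(p,q)=C_{ev}T(q_{vs}-q_v)^+=C_{ev}\min\{T,T_B\}(q_{vs}-q_v)^+
\]
is nonnegative, bounded and Lipschitz. So the $\cS_j$ are bounded on this set, and
\begin{equation}\label{structure}
\cS_j(p,q)-\cS_j(p^*,q^*)=\sigma_jE(p,q)\big(q_r^\beta-(q^*_r)^\beta\big)+O(|p-p^*|+|q-q^*|),
\end{equation}
where $(\sigma_T,\sigma_v,\sigma_c,\sigma_r)=(-L/c_p,1,0,-1)$. Also, $\cS_j\ge0$ whenever $q_j=0$.

Section \ref{sec.main} contains the boundary conditions and the main theorem. In Section \ref{sec.apx} we solve the momentum equation for a given force and the scalar equations for a given velocity, each through an approximate system. Section \ref{sec.pf} proves stability estimates and couples the two problems. Two lemmas are proved in the Appendix.

The letters $C$ and $c$ stand for positive constants that may depend on the data, the parameters and the final time $\T$. They do not depend on the approximation parameters $\e$ and $N$, or on the Lebesgue exponent $m$, unless we say so.

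\section{Formulation of the problem and main results}\label{sec.main}
Let $G\subset\mathbb R^2$ be a smooth bounded domain with outer normal $n$. Let $I=(p_1,p_0)$ with $0<p_1<p_0$, and let $\M=G\times I$. The bottom, top and side of $\M$ are $\Gamma_0=G\times\{p_0\}$, $\Gamma_1=G\times\{p_1\}$ and $\Gamma_\ell=\pa G\times I$. We require $\omega=0$ on $\Gamma_0\cup\Gamma_1$ and
\begin{align}
&u\cdot n=0,\quad \pa_nu\times n=0,\quad \pa_nq_j=\alpha_{\ell j}(q_{b\ell j}-q_j)\quad\text{on }\Gamma_\ell,\label{bc.l}\\
&\pa_pu=-\alpha_uu\ \text{ on }\Gamma_0,\qquad \pa_pu=0\ \text{ on }\Gamma_1,\qquad\text{if }\nu_u>0,\label{bc.u}\\
&\pa_pq_j=\alpha_{0j}(q_{b0j}-q_j)\ \text{ on }\Gamma_0,\qquad \pa_pq_j=0\ \text{ on }\Gamma_1,\qquad\text{if }\nu_j>0,\label{bc.q}\\
&Vq_r=0\ \text{ on }\Gamma_1,\qquad\text{if }\nu_r=0.\label{bc.r}
\end{align}
The $\alpha$'s are nonnegative constants. The functions $q_{b\ell j}$ and $q_{b0j}$ are smooth and nonnegative, and may depend on time. If $\nu_j=0$ we set $q_{b0j}=0$.

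Conditions \eqref{bc.l}--\eqref{bc.q} are those of \cite{HKLT}. When $\nu_r=0$, the top is an inflow boundary for the rain, and \eqref{bc.r} says that no rain enters from above. By \eqref{eq.div},
\begin{equation}\label{def.F}
\omega=\int_p^{p_0}\dv u\,ds,\qquad \nabla\Phi=\nabla\Phi_s(t,x)-F,\qquad F=-\nabla\int_p^{p_0}\frac{RT}{s}\,ds .
\end{equation}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and product of $L^2(\M)$, and $\|\cdot\|_s$ for the norm of $L^s(G)$. We put $\Sigma_t=(0,t)\times G$ and $\Sigma=\Sigma_\T$. The vertical mean $\bar\phi$, the vertical norm $\vn{\phi}{s}=\|\phi\|_{L^s(I)}$ and the essential total variation $\var\phi$ on $I$ are functions of $(t,x)$. We also use
\[
\|\phi\|_X=\|\vn{\phi}{1}\|_2,\qquad \|\phi\|_{\E(t)}^2=\sup_{[0,t]}\|\phi\|^2+\int_0^t\|\nabla\phi\|^2,
\]
and the analogous norm $\E(t)$ for functions on $G$. Ladyzhenskaya's inequality and interpolation give
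\begin{equation}\label{lad}
\|\phi\|_s^s\le C\|\phi\|_2^2\|\phi\|_{H^1(G)}^{s-2}\quad(2\le s\le4),\qquad \|\phi\|_{L^4(\Sigma_t)}\le C\|\phi\|_{\E(t)},
\end{equation}
with $C$ independent of $s$ and of $t\le\T$. Since $|\nabla\vn{\phi}{2}|\le\vn{\nabla\phi}{2}$, we may apply \eqref{lad} to $\vn{\phi}{2}$ for functions $\phi$ on $\M$.

Let $L^2_\sigma(G)$ be the divergence-free fields in $L^2(G)^2$ with zero normal trace, and let
\[
H=\{u\in L^2(\M)^2:\bar u\in L^2_\sigma(G)\},\qquad \V=\{u\in H\cap H^1(\M)^2:u\cdot n=0\text{ on }\Gamma_\ell\}.
\]
The class $\cU$ consists of the fields $u$ with
\[
u\in C([0,\T];H)\cap L^2(0,\T;\V),\qquad \pa_pu\in L^\infty(0,\T;L^2),\qquad \nabla\pa_pu\in L^2(0,\T;L^2).
\]
The class $\cQ$ consists of the $q$ whose components are nonnegative and bounded, with
\[
q_j\in C([0,\T];L^2),\qquad \nabla q_j,\ \nu_j\pa_pq_j\in L^2(0,\T;L^2),\qquad \var q_j\in L^4(\Sigma).
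\]
For $u\in\cU$ we put $U=\vn{u}{\infty}$, $W=(\vn{u}{2}^2+\vn{\pa_pu}{2}^2)^{1/2}$ and $\Lambda=\vn{\nabla u}{\infty}$. Then
\begin{equation}\label{UWL}
U\le CW\in L^4(\Sigma),\qquad \vn{\omega}{\infty}+\vn{\pa_p\omega}{\infty}\le C\Lambda\in L^2(\Sigma).
\end{equation}

A \emph{solution} is a pair $(u,q)\in\cU\times\cQ$ that satisfies the following two identities in $\mathcal D'(0,\T)$. For all $\varphi\in\V$,
\begin{equation}\label{weak.u}
\frac d{dt}(u,\varphi)+\mathfrak a(u,\varphi)+(u\cdot\nabla u+\omega\pa_pu+fu^\perp,\varphi)=(F,\varphi),
\end{equation}
where $\mathfrak a(u,\varphi)=\mu_u(\nabla u,\nabla\varphi)+\nu_u(a\pa_pu,\pa_p\varphi)+\nu_u\alpha_ua(p_0)\int_{\Gamma_0}u\cdot\varphi$. For all $\varphi\in C^\infty(\overline\M)$, with $\varphi=0$ on $\Gamma_0$ if $\nu_j=0$,
\begin{multline}\label{weak.q}
\frac d{dt}(q_j,\varphi)+\mu_j(\nabla q_j,\nabla\varphi)+\mu_j\alpha_{\ell j}\int_{\Gamma_\ell}(q_j-q_{b\ell j})\varphi+\mathfrak b_j(q_j,\varphi)\\
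=\big(q_j/\pi_j,(u\cdot\nabla+\omega\pa_p)(\pi_j\varphi)\big)+(\cS_j,\varphi).
\end{multline}
Here $\mathfrak b_j(q_j,\varphi)=-(\rho_jq_j,\pa_p\varphi)$ if $\nu_j=0$, which encodes \eqref{bc.r}. If $\nu_j>0$,
\[
\mathfrak b_j(q_j,\varphi)=\nu_j(a\pa_pq_j,\pa_p\varphi)+\nu_j\alpha_{0j}a(p_0)\int_{\Gamma_0}(q_j-q_{b0j})\varphi+(\pa_p(\rho_jq_j),\varphi).
\]

\begin{thm}\label{thm}
Let $\nu_u,\nu_T,\nu_v,\nu_c,\nu_r\ge0$ be arbitrary, and assume that
\[
u^\ini\in H,\qquad \pa_pu^\ini\in L^2(\M),\qquad 0\le q_j^\ini\in L^\infty(\M),\qquad \var q_j^\ini\in L^2(G).
\]
Then, for every $\T\in(0,\infty)$, the system \eqref{eq.u}--\eqref{eq.moist} with \eqref{bc.l}--\eqref{bc.r} has exactly one solution $(u,q)\in\cU\times\cQ$ with initial value $(u^\ini,q^\ini)$. It satisfies $\var q_j\in L^\infty(0,\T;L^2(G))$.

Any two solutions with the same boundary data satisfy
\begin{equation}\label{cont.dep}
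\|u-u^*\|_{\E(\T)}+\sup_{[0,\T]}\|q-q^*\|_X\le C\big(\|(u-u^*)(0)\|+\|(q-q^*)(0)\|_X\big),
\end{equation}
where $C$ depends on their bounds in $\cU\times\cQ$.

If $u^\ini\in\V$, then also $u\in L^\infty(0,\T;H^1)$ and $\pa_tu,\nabla^2u\in L^2(0,\T;L^2)$.
\end{thm}

\begin{rem}
The data of \cite[Theorem 1]{HKLT} satisfy our assumptions. The strong solutions found there lie in $\cU\times\cQ$, by \eqref{lad} and $\var q_j\le C\vn{\pa_pq_j}{2}$. So for positive $\nu_*$ and such data, the two theorems describe the same solution. We ask slightly more of one given function: $q_{vs}$ is Lipschitz in $p$ here, and continuous in $p$ there.
\end{rem}

\begin{rem}
We do not claim $H^1$ regularity for $q_j$ when $\nu_j=0$, and for our data it fails. If $\nu_T=\alpha_{\ell T}=0$ and the moisture data vanish, then $u=0$ and any nonnegative step function $T(p)$ form a stationary solution.
\end{rem}

We comment on the proof, in which the velocity and the scalars present separate difficulties.

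For the velocity we follow the plan of Cao, Li and Titi \cite{CLT16,CLT17}: the $L^m$ norms grow like $\sqrt m$, and a logarithmic Gronwall argument closes the estimate. They bound $\|u\|_{L^\infty}$ by a logarithmic Sobolev inequality, which is why they need more than $\pa_pu\in L^2$. Lemma \ref{lem.log} bounds the critical term $\int_GU^2W^2$ directly, by optimizing an exponent in the manner of \cite{BG}. The $\sqrt m$ bound need not hold initially. As in \cite{HSW}, we start the global argument at a small positive time.

For the scalars, the obstacle is that $q_r^\beta$ is not Lipschitz. In \cite{HKLT17,HKLT} it is eliminated by passing to $q_v+q_r$ and $T-\frac L{c_p}(q_c+q_r)$. The equations for these unknowns contain $\pa_p(\rho_rq_r)$, which costs a derivative when there is no vertical diffusion. We first take absolute values and integrate in $p$. This removes the vertical transport and the sedimentation, and it leaves parabolic inequalities on $G$. In the inequality for the rain, evaporation gives a sink that dominates its contributions to the other three. Only then do we form linear combinations like those of \cite{HKLT17} (Lemma \ref{lem.sys}). The same device bounds the vertical variation and proves uniqueness. It suffices for the coupling because the geopotential involves $T$ only through vertical integrals.

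\section{The approximate systems: existence and a priori estimates}\label{sec.apx}

\subsection{The velocity for a given force}
In this subsection $F$ is any field whose norm in $L^2(\Sigma;H^1(I))$ is at most $K$. Constants depend on $F$ only through $K$. We write $\mu=\mu_u$, $\alpha=\alpha_u$ and $w=\pa_pu$. We replace $\nu_u$ by $\nu=\nu_u+\e$, where $\e\in(0,1)$, and impose \eqref{bc.u}.

Let $\A_h$ be $-\Delta$ on $G$ with the conditions on $u$ in \eqref{bc.l}, and let $\A_p=-\pa_p(a\pa_p)$ with \eqref{bc.u}. If $u^\ini\in\V$, we take $u^\ini_\e=u^\ini$. Otherwise we define $u_\e^\ini\in\V$ by applying the two-dimensional Stokes semigroup at time $\e$ to $\overline{u^\ini}$, and $e^{-\e\A_h}$ to $u^\ini-\overline{u^\ini}$. In both cases $u_\e^\ini\to u^\ini$ in $H$ and $\|\pa_pu_\e^\ini\|\le\|\pa_pu^\ini\|$.

We begin with local existence, using the norm
\[
\|u\|_{Y(t)}=\|\vn u2+\vn{\nabla u}2+\vn{\pa_pu}2\|_{L^4(\Sigma_t)} .
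\]

\begin{prop}\label{p.loc}
The approximate problem has a solution on a maximal interval $[0,t_*)\subset[0,\T]$ such that, for all $t<t_*$,
\[
u\in C([0,t];\V)\cap L^2(0,t;H^2),\qquad \pa_tu,\ \nabla\Phi_s\in L^2(0,t;L^2).
\]
If $\|u\|_{Y(t_*)}<\infty$, then $t_*=\T$ and this regularity holds up to $\T$.
\end{prop}

\begin{proof}
Let $\A$ be the self-adjoint operator in $H$ given by the form $\mathfrak a$ on $\V$. We first check that $D(\A)\subset H^2$. Let $\A u=\phi$. Test functions independent of $p$ show that $\bar u$ solves a Stokes problem on $G$ with slip conditions and right-hand side $\bar\phi-\nu\alpha a(p_0)u(p_0)/|I|\in L^2(G)$. By classical regularity for this problem, its pressure $\Psi$ lies in $H^1(G)$. Splitting test functions into their vertical mean and the remainder gives
\[
\mathfrak a(u,\varphi)=(\phi-\nabla\Psi,\varphi)\quad\text{for all }\varphi\in H^1(\M)^2\text{ with }\varphi\cdot n=0\text{ on }\Gamma_\ell.
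\]
Thus $u\in D(\mu\A_h+\nu\A_p)$. The operators $\A_h$ and $\A_p$ are nonnegative, commute, and have domains in $H^2(G)$ and $H^2(I)$. Expansion in their eigenfunctions gives $u\in H^2(\M)$.

So the linear problem, including the Coriolis term, has maximal $L^2$ regularity in the stated class. By \eqref{lad} this class embeds in $Y(t)$, uniformly in $t\le\T$. Moreover,
\[
\|u\cdot\nabla u^*+\omega(u)\pa_pu^*\|_{L^2(0,t;L^2)}\le C\|u\|_{Y(t)}\|u^*\|_{Y(t)} .
\]
The $Y(t)$ norm of the linear solution tends to zero with $t$, so the contraction principle gives a local solution. If $\|u\|_{Y(t_*)}<\infty$, the nonlinear term lies in $L^2(0,t_*;L^2)$. Then $u\in C([0,t_*];\V)$, and the solution can be continued unless $t_*=\T$.
\end{proof}

In Propositions \ref{p.basic}--\ref{p.glob}, $u$ is this solution. We set
\[
\Pi=\vn{F-\nabla\Phi_s}{\infty},\qquad \gamma=1+\|\nabla u\|+\nu\alpha\|u\|_{L^2(\Gamma_0)}+\|F\|_{L^2(G;H^1(I))}.
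\]

\begin{prop}[Basic estimates]\label{p.basic}
We have $\sup_{[0,t_*)}\|u\|^2+\int_0^{t_*}(\gamma^2+\nu\|w\|^2)\le C$. For almost every time,
\begin{gather}
\|\Pi\|_{4/3}\le C\gamma\,(1+\|\vn u2\|_4),\qquad \|\Pi\|_2\le C\big(\gamma+\big\||u||\nabla u|\big\|\big),\label{press}\\
\frac d{dt}\|\nabla u\|^2+\mu\|\Delta u\|^2\le C\|W\|_4^4\|\nabla u\|^2+C\gamma^2 .\label{hor}
\end{gather}
In particular, $t_*=\T$ if $W\in L^4(\Sigma_{t_*})$.
\end{prop}

\begin{proof}
The first bound follows from the energy identity
\begin{equation}\label{energy}
\frac12\frac d{dt}\|u\|^2+\mathfrak a(u,u)=(F,u).
\end{equation}
The vertical mean of the equation is
\[
\pa_t\bar u+\overline{u\cdot\nabla u+u\dv u}+f\bar u^\perp+\nabla\Phi_s=\mu\Delta\bar u-\nu\alpha a(p_0)u(p_0)/|I|+\bar F .
\]
We apply the Helmholtz projection $\mathbb Q$ onto gradients, which is bounded on $L^{4/3}(G)$ and $L^2(G)$ and annihilates $\pa_t\bar u$.

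For the viscous term, $\Delta\bar u=\nabla^\perp\zeta$ with $\zeta=\operatorname{curl}\bar u$. If $\tau=n^\perp$, then \eqref{bc.l} gives $\zeta=\pa_n\bar u\cdot\tau-\pa_\tau\bar u\cdot n=\bar u\cdot\pa_\tau n$ on $\pa G$. Let $k$ be a smooth extension of $\pa_\tau n$ to $\overline G$. Then $\zeta-k\cdot\bar u\in H^1_0(G)$, so $\nabla^\perp(\zeta-k\cdot\bar u)\in L^2_\sigma(G)$. Hence $\|\mathbb Q\Delta\bar u\|_2\le C\|\bar u\|_{H^1(G)}$. Now \eqref{press} follows from H\"older's inequality.

For \eqref{hor} we multiply the equation by $-\Delta u$. We use $(\A_pu,\A_hu)\ge0$, the second bound in \eqref{press}, and
\[
\big\||u||\nabla u|\big\|^2+\|\omega w\|^2\le C\|W\|_4^2\|\vn{\nabla u}2\|_4^2\le C\|W\|_4^2\|\nabla u\|(1+\|\Delta u\|).
\]
If $W\in L^4(\Sigma_{t_*})$, then \eqref{hor} and \eqref{lad} give $\|u\|_{Y(t_*)}<\infty$.
\end{proof}

To estimate the vertical derivative, we put
\[
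A=e+\|u\|^2+\|w\|^2+\alpha\|u\|^2_{L^2(\Gamma_0)},\qquad B=A+\|\nabla u\|^2+\|\nabla w\|^2 .
\]
Then $A(0)\le C$, $\|W\|_2^2\le A$ and $\|W\|_{H^1(G)}^2\le B$.

\begin{prop}\label{p.short}
On $(0,t_*)$,
\begin{equation}\label{AB}
A'+cB+c\nu\|\pa_pw\|^2\le C\int_GU^2W^2+C\gamma^2A .
\end{equation}
There are $t_0\in(0,\T)$ and $\e_0>0$, depending on $u^\ini$ and $K$, such that for $\e\le\e_0$ we have $t_*>t_0$ and $\sup_{[0,t_0]}A+\int_0^{t_0}B\le C$.
\end{prop}

\begin{proof}
We multiply the equation by $-\pa_pw$. For the time derivative and the horizontal viscosity, we expand in the eigenfunctions of $\A_h$ and of $-\pa_p^2$ with \eqref{bc.u}. In the other terms we integrate by parts. The result is
\begin{multline*}
\frac12\frac d{dt}\big(\|w\|^2+\alpha\|u\|_{L^2(\Gamma_0)}^2\big)+\mu\big(\|\nabla w\|^2+\alpha\|\nabla u\|^2_{L^2(\Gamma_0)}\big)+\nu(a\pa_pw+a'w,\pa_pw)\\
=(w\dv u-w\cdot\nabla u,w)+(\pa_pF,w)+\alpha\int_{\Gamma_0}(F-\nabla\Phi_s-u\cdot\nabla u)\cdot u .
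\end{multline*}
Both $u$ and $w$ are tangent to $\Gamma_\ell$. So a horizontal integration by parts bounds the first term on the right by
\[
C\int_\M|u||w||\nabla w|\le\frac\mu2\|\nabla w\|^2+C\int_GU^2W^2 .
\]
The cubic boundary term is at most $\mu\alpha\|\nabla u\|^2_{L^2(\Gamma_0)}+C\int_GU^4$, and $U\le CW$. By \eqref{press} and \eqref{lad}, the remaining boundary term is at most
\[
C\|\Pi\|_{4/3}\|U\|_4\le C\gamma(1+\|W\|_4^2)\le C\gamma A^{1/2}B^{1/2}.
\]
Adding \eqref{energy} and using Young's inequality gives \eqref{AB}.

Next, $U^2\le C\vn u2W$. Therefore
\[
\int_GU^2W^2\le C\|\vn u2\|_4\|W\|_4^3\le C(1+\|\nabla u\|^2)^{1/4}A^{3/4}B^{3/4},
\]
and so
\begin{equation}\label{cubic}
A'+cB\le C(1+\|\nabla u\|^2)A^3+C\gamma^2A .
\end{equation}
We need $\int_0^t\|\nabla u\|^2$ to be small, uniformly in $\e$ and $F$. For smooth $\varphi\in\V$, the nonlinear term in \eqref{weak.u} equals $-(u,u\cdot\nabla\varphi+\omega\pa_p\varphi)$. So Proposition \ref{p.basic} gives $|(u(t)-u^\ini_\e,\varphi)|\le C\|\varphi\|_{C^1}\sqrt t$. By \eqref{energy},
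\[
2\mu\int_0^t\|\nabla u\|^2\le2(u^\ini_\e-u(t),u^\ini_\e)+C\sqrt t\le C\|u_\e^\ini-\varphi\|+C(1+\|\varphi\|_{C^1})\sqrt t .
\]
The right-hand side is as small as we wish if we choose first $\varphi$ close to $u^\ini$, and then $\e_0$ and $t_0$ small.

By \eqref{cubic}, the function $\tilde A=A\exp(-C\int_0^t\gamma^2)$ satisfies $(\tilde A^{-2})'\ge-C(1+\|\nabla u\|^2)$. Hence $A$, and then $\int B$, are bounded up to time $\min\{t_0,t_*\}$. Proposition \ref{p.basic} excludes $t_*\le t_0$.
\end{proof}

From now on $\e\le\e_0$. We choose $t_1\in(0,t_0)$ with $B(t_1)\le C$. The two-dimensional Sobolev inequality gives
\begin{equation}\label{start}
\|u(t_1)\|_{L^m(\M)}\le C\|W(t_1)\|_m\le C\sqrt m\,\|W(t_1)\|_{H^1(G)}\le C\sqrt m\qquad(m\ge4).
\end{equation}
This growth rate persists. The corresponding estimate for the periodic box is due to \cite{CLT16}.

\begin{prop}\label{p.Lm}
For all $t\in[t_1,t_*)$ and $m\ge4$, we have $\|u(t)\|_{L^m(\M)}\le C\sqrt m$.
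\end{prop}

\begin{proof}
Let $z=|u|^{m/2}$ and $y=\|u\|_{L^m(\M)}$, so that $\|z\|^2=y^m$. We multiply the equation by $|u|^{m-2}u$. The transport and Coriolis terms vanish. So does the lateral boundary term, since $\pa_nu\cdot u=0$ on $\Gamma_\ell$. The vertical viscosity has the good sign. We obtain
\begin{equation}\label{Lm}
\frac1m\frac d{dt}y^m+\mu\int_\M|u|^{m-2}\big(|\nabla u|^2+(m-2)|\nabla|u||^2\big)\le\int_G\Pi\,\vn{z^{2-2/m}}{1}.
\end{equation}
The viscous term is at least $\frac{3\mu}m\|\nabla z\|^2$.

First let $m=4$. The test function is admissible because $u\in C([t_1,t_*);L^6)$. On each pressure level, $\|z^{3/2}\|_4=\|z\|_6^{3/2}\le C\|z\|_2^{1/2}\|z\|_{H^1(G)}$. By \eqref{press}, the right-hand side of \eqref{Lm} is therefore at most
\[
C\gamma(1+y)\,y\,(y^2+\|\nabla z\|)\le\frac\mu4\|\nabla z\|^2+C\gamma^2(1+y^4).
\]
Gronwall's inequality and \eqref{start} bound $|u||\nabla u|$ in $L^2(t_1,t_*;L^2)$. By \eqref{press},
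\begin{equation}\label{PiL2}
\int_{t_1}^{t_*}\|\Pi\|_2^2\le C .
\end{equation}

For general $m$, we use \eqref{lad} with $s=4-4/m$ on each level, and then H\"older's inequality in $p$. Since $\|z\|^{2/m}=y$, the right-hand side of \eqref{Lm} is at most
\begin{align*}
C\|\Pi\|_2\|z\|(\|z\|+\|\nabla z\|)^{1-2/m}&\le C\|\Pi\|_2\,y^{-1}\|z\|(\|z\|+\|\nabla z\|)\\
&\le\frac{2\mu}m(y^m+\|\nabla z\|^2)+Cm\|\Pi\|_2^2\,y^{m-2}.
\end{align*}
Thus $(y^2)'\le Cy^2+Cm\|\Pi\|_2^2$, and the claim follows from \eqref{start} and \eqref{PiL2}.

To justify the test function for $m>4$, we first use $\min\{|u|,l\}^{m-2}u$ with $l>0$, and put $z_l=\min\{|u|,l\}^{m/2-1}|u|$. This test function is bounded by $z_l^{2-2/m}$. The resulting energy is comparable to $\|z_l\|^2$, and the dissipation controls $\|\nabla z_l\|^2$, with constants depending on $m$ but not on $l$. The same estimate and the limit $l\to\infty$ give $u\in L^\infty(t_1,t_*;L^m)$ for every finite $m$. This makes \eqref{Lm} legitimate.
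\end{proof}

We can now close the estimate on the whole interval.

\begin{prop}\label{p.glob}
We have $t_*=\T$ and $\sup_{[0,\T]}A+\int_0^\T(B+\nu\|\pa_pw\|^2)\le C$.
\end{prop}

\begin{proof}
On $(t_1,t_*)$, Proposition \ref{p.Lm} and Lemma \ref{lem.log} give $\int_GU^2W^2\le CA\log B$. For every $\eta>0$,
\[
A\log B=A\log A+A\log(B/A)\le A\log A+\eta B+C_\eta A .
\]
So \eqref{AB} becomes $A'+cB+c\nu\|\pa_pw\|^2\le C\gamma^2A\log A$. Gronwall's inequality bounds $\log A$, and integration bounds the dissipation. Propositions \ref{p.short} and \ref{p.basic} complete the proof.
\end{proof}

\begin{cor}\label{cor.u}
Let $\nu_u\ge0$, $u^\ini\in H$, $\pa_pu^\ini\in L^2$ and $\|F\|_{L^2(\Sigma;H^1(I))}\le K$. Then \eqref{weak.u} has a solution $u\in\cU$ with $u(0)=u^\ini$, whose bounds in $\cU$ depend on $F$ only through $K$. If $u^\ini\in\V$, then $u\in L^\infty(0,\T;H^1)$ and $\pa_tu,\nabla^2u\in L^2(0,\T;L^2)$.
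\end{cor}

\begin{proof}
The approximate solutions are bounded in $L^2(0,\T;\V)$. Their time derivatives are bounded in $L^2(0,\T;(\V\cap H^3)')$. By the Aubin--Lions lemma \cite{Si}, a subsequence converges strongly in $L^2(0,\T;L^2)$ as $\e\to0$, while $\omega$ converges weakly. This suffices to pass to the limit in $(u,u\cdot\nabla\varphi+\omega\pa_p\varphi)$ for smooth $\varphi$, and such $\varphi$ are dense in $\V$.

The limit inherits the bounds of Proposition \ref{p.glob}. By \eqref{UWL},
\begin{equation}\label{dual}
u\in L^2(0,\T;\V)\cap L^4(\Sigma;L^2(I)),\qquad \pa_tu\in L^2(0,\T;\V')+L^{4/3}(\Sigma;L^2(I)).
\end{equation}
Mollification in time then gives $u\in C([0,\T];H)$. The last assertion follows from \eqref{hor}, \eqref{press}, Proposition \ref{p.glob} and the equation.
\end{proof}

\subsection{Temperature and moisture for a given velocity}
Now let $u\in\cU$ be given. We approximate \eqref{eq.q} by a model with $N$ layers, upwinded in $p$. The index $j$ is dropped when only one component is concerned.

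Let $h=|I|/N$ and $s_k=p_1+kh$. We write $a_k,\pi_k,\rho_k,\omega_k$ and $q_{\ell,k}$ for the values of $a,\pi,\rho,\omega$ and $q_{b\ell}$ at $p=s_k$. Let $u_k$ be the mean of $u$ over $(s_{k-1},s_k)$. Then
\begin{equation}\label{ddiv}
h\dv u_k+\omega_k-\omega_{k-1}=0,\qquad\omega_0=\omega_N=0 .
\end{equation}
The unknowns are $q_k(t,x)$ for $1\le k\le N$. We put $q_0=0$, $q_{N+1}=q_{b0}$, $d_k=q_{k+1}-q_k$, $\theta_k=q_k/\pi_k$ and $\omega^\pm=\max\{\pm\omega,0\}$. The layer system is
\begin{equation}\label{layer}
\pa_tq_k+u_k\cdot\nabla q_k-\mu\Delta q_k+\frac{\pi_k}h\big[\omega_{k-1}^+(\theta_k-\theta_{k-1})-\omega_k^-(\theta_{k+1}-\theta_k)\big]+\frac{J_k-J_{k-1}}h=S_k .
\end{equation}
Terms containing $\omega_0$ or $\omega_N$ are omitted. The fluxes are
\[
J_k=\rho_kq_k-\nu a_kd_k/h\quad(1\le k<N),\qquad J_N=\rho_Nq_N-\nu\alpha_0a_Nd_N,
\]
with $J_0=\rho_0q_1$ if $\nu>0$ and $J_0=0$ if $\nu=0$. On $\pa G$ we require $\pa_nq_k=\alpha_\ell(q_{\ell,k}-q_k)$. The initial values are the layer means of $q^\ini$. The source $S_k$ is $\cS_j$ evaluated at $s_k$ and at the four unknowns of layer $k$. In it, $T$ is replaced by $T^+$, and the mixing ratios are cut off to $[0,M]$ with $M$ large.

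Equation \eqref{layer} can be written in the incremental form of Harten \cite{Ha}:
\begin{equation}\label{incr}
\pa_tq_k+u_k\cdot\nabla q_k-\mu\Delta q_k=P_kd_k-Q_kd_{k-1}+e_kq_k+S_k .
\end{equation}
Here $P_N=\nu\alpha_0a_N/h$. Also $Q_1=0$ if $\nu>0$, and $Q_1=\rho_0/h$ if $\nu=0$. The other coefficients are
\begin{gather*}
P_k=\frac{\pi_k}{\pi_{k+1}}\frac{\omega_k^-}h+\frac{\nu a_k}{h^2},\qquad Q_k=\frac{\pi_k}{\pi_{k-1}}\frac{\omega_{k-1}^+}h+\frac{\rho_{k-1}}h+\frac{\nu a_{k-1}}{h^2},\\
e_k=\frac{\omega_{k-1}^+}h\Big(\frac{\pi_k}{\pi_{k-1}}-1\Big)+\frac{\omega_k^-}h\Big(\frac{\pi_k}{\pi_{k+1}}-1\Big)-\frac{\rho_k-\rho_{k-1}}h .
\end{gather*}
All of them lie in $L^2(\Sigma)$, and $P_k,Q_k\ge0$. By \eqref{UWL},
\begin{equation}\label{ek}
\max_k|e_k|+\sum_{k=1}^{N-1}|e_{k+1}-e_k|\le C(1+\Lambda).
\end{equation}

\begin{prop}\label{p.layer}
The layer system has a solution with $q_k\in C([0,\T];L^2(G))\cap L^2(0,\T;H^1(G))$. All components are nonnegative, and the mixing ratios are at most $C$. If $\nu_T=0$, the temperature is also at most $C$. For each component,
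\begin{equation}\label{layer.en}
\sup_{[0,\T]}h\sum_{k=1}^N\|q_k\|_2^2+\int_0^\T\Big(h\sum_{k=1}^N\|\nabla q_k\|_2^2+\frac\nu h\sum_{k=1}^{N-1}\|d_k\|_2^2\Big)\le C .
\end{equation}
These constants do not depend on $u$.
\end{prop}

\begin{proof}
For given $S_k$, \eqref{incr} is a linear parabolic system on $G$, with drift in $L^4(\Sigma)$ and zeroth-order coefficients in $L^2(\Sigma)$. By \eqref{lad} and Galerkin's method, it is uniquely solvable in the stated class, with $\pa_tq_k\in L^2(0,\T;H^1(G)')+L^{4/3}(\Sigma)$. The solution map is compact on $L^2(\Sigma)$. The truncated sources are bounded and continuous, so Schauder's theorem gives a solution.

We use a comparison principle. Let $z_k$ be nonpositive initially and for $k=0,N+1$, and let $\pa_nz_k\le-\alpha_\ell z_k$. Suppose that on $\{z_k>0\}$
\[
\pa_tz_k+u_k\cdot\nabla z_k-\mu\Delta z_k\le P_kz_{k+1}^++Q_kz_{k-1}^++(|e_k|+C)z_k^+ .
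\]
Testing with $z_k^+$, summing, and using \eqref{lad} and Gronwall's inequality gives $z_k\le0$.

Since $S_k\ge0$ where $q_k\le0$, the choice $z_k=-q_k$ gives nonnegativity. For the mixing ratios, $e_k$ is bounded, and we take $z_k=q_k-C_1e^{C_2t}$ in the order $v,c,r$:
\begin{itemize}
\item for the vapor, $e_k=0$ and $\cS_v\le0$ where $q_v\ge\sup q_{vs}$;
\item once $q_v$ is bounded, $\cS_c\le C(1+q_c)$;
\item once $q_c$ is bounded, $\cS_r\le C(1+q_r)$.
\end{itemize}
These bounds do not depend on $M$. So the cutoff is inactive for large $M$, and $|S_k|\le C$. If $\nu_T=0$, then $\theta_k$ satisfies an equation of the form \eqref{incr} with $e_k=0$ and a bounded source. Hence $\theta_k\le C(1+t)$.

For \eqref{layer.en}, we multiply \eqref{layer} by $h\theta_k/\pi_k$, sum, and integrate over $G$. By convexity and \eqref{ddiv},
\[
\sum_k\theta_k\big[\omega_{k-1}^+(\theta_k-\theta_{k-1})-\omega_k^-(\theta_{k+1}-\theta_k)\big]\ge\frac12\sum_{k<N}\omega_k(\theta_{k+1}^2-\theta_k^2)=\frac h2\sum_k\theta_k^2\dv u_k .
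\]
After integration, the last sum cancels the horizontal transport. Summation by parts shows that the diffusive part of $\sum_k(J_k-J_{k-1})q_k/\pi_k^2$ is at least
\[
\frac{c\nu}h\sum_{k=1}^{N-1}d_k^2-Ch\sum_kq_k^2-C .
\]
The sedimentation part occurs only for the rain. It is at least $\frac12\sum_k(\rho_k-\rho_{k-1})q_k^2-\frac12\rho_0q_1^2\ge-C$. The lateral boundary term is also at least $-C$. Gronwall's inequality finishes the proof.
\end{proof}

We turn to the vertical variation. As in \cite{BLN}, it includes the jumps to the boundary values. For the component $j$ we put
\[
y_j=\sum_{k=0}^N|d_k|,\qquad\text{so that}\quad\max_k|q_k|\le y_j,\qquad\text{and we put}\quad y=\sum_jy_j .
\]
We approximate the absolute value by $b_\lambda(s)=\sqrt{s^2+\lambda^2}-\lambda$, $\lambda>0$. This function is convex, with $|b_\lambda'|\le1$ and $0\le sb_\lambda'-b_\lambda\le\lambda$.

\begin{prop}\label{p.var}
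We have $\|y_j\|_{\E(\T)}\le C$, where $C$ depends on $u$ only through its bounds in $\cU$.
\end{prop}

\begin{proof}
Set $u_0=u_1$ and $P_0=Q_0=P_{N+1}=Q_{N+1}=e_0=S_0=0$. Subtracting consecutive equations gives, for $0\le k\le N$,
\[
\pa_td_k+u_k\cdot\nabla d_k-\mu\Delta d_k=P_{k+1}d_{k+1}-(P_k+Q_{k+1})d_k+Q_kd_{k-1}+\xi_k ,
\]
where
\begin{align*}
\xi_k&=e_{k+1}q_{k+1}-e_kq_k+S_{k+1}-S_k-(u_{k+1}-u_k)\cdot\nabla q_{k+1}\qquad(k<N),\\
\xi_N&=(\pa_t+u_N\cdot\nabla-\mu\Delta)q_{b0}-e_Nq_N-S_N .
\end{align*}
The lateral data are smooth, so $\sum_k|\pa_nd_k+\alpha_\ell d_k|\le C$ on $\pa G$.

We test with $b_\lambda'(d_k)\psi$, where $0\le\psi\in C^1(\overline G)$. We discard the term containing $b_\lambda''$, let $\lambda\to0$, and sum over $k$. The terms with $P$ and $Q$ contribute at most
\[
\sum_{k=0}^N\big(P_{k+1}|d_{k+1}|-P_k|d_k|+Q_k|d_{k-1}|-Q_{k+1}|d_k|\big)=0 .
\]
We write $u_k\cdot\nabla|d_k|=\dv(u_k|d_k|)-|d_k|\dv u_k$, and put $X_j=\sum_ku_k|d_k|$. Then $|X_j|\le Uy$ and $|\dv u_k|\le C\Lambda$.

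It remains to estimate $\xi_k$. Let $\Theta=(h\sum_{j,k}|\nabla q_{j,k}|^2)^{1/2}$, which is bounded in $L^2(\Sigma)$ by \eqref{layer.en}. The Cauchy--Schwarz inequality gives
\[
\sum_{k<N}|u_{k+1}-u_k||\nabla q_{k+1}|\le CW\Theta .
\]
By \eqref{ek}, the terms with $e_k$ sum to at most $C(1+\Lambda)y$. For the sources, let $E_k$ be the value of $E$ in layer $k$, and put
\[
Z=\sum_{k=1}^{N-1}E_k\,\big|q_{r,k+1}^\beta-q_{r,k}^\beta\big| .
\]
The function $s\mapsto s^\beta$ is increasing and $\sigma_r=-1$. So \eqref{structure} gives
\[
\sum_{k=1}^{N-1}(S_{k+1}-S_k)\sgn d_k\le C(1+y)+\hat\sigma_jZ,
\]
with $\hat\sigma_r=-1$ and $\hat\sigma_j=|\sigma_j|$ for $j\ne r$. The end terms $S_1$ and $S_N$ are bounded.

Thus the $y_j$ satisfy \eqref{sys} in the Appendix, with
\[
\Lambda_*=C(1+\Lambda),\qquad Y=C(1+W)(1+\Theta),\qquad y_b=C .
\]
Here $Y$ is bounded in $L^{4/3}(\Sigma)$, and $y_j(0)\le\var q_j^\ini+C$. Lemma \ref{lem.sys} gives the result.
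\end{proof}

\begin{cor}\label{cor.q}
For $u\in\cU$ and $q^\ini$ as in Theorem \ref{thm}, the system \eqref{weak.q} has a solution $q\in\cQ$ with $q(0)=q^\ini$. The bounds on $q$ in $L^\infty$, and on $\nabla q_j$ and $\nu_j\pa_pq_j$ in $L^2$, do not depend on $u$. The bound on $\var q_j$ in $L^4(\Sigma)\cap L^\infty(0,\T;L^2(G))$ depends on $u$ only through its bounds in $\cU$.
\end{cor}

\begin{proof}
\emph{Passage to the limit.} Let $q^N$ equal $q_k$ on $(s_{k-1},s_k)$. Let $\varphi_k$ be the layer means of a test function $\varphi$. We multiply \eqref{layer} by $h\varphi_k$, sum, and integrate over $G$. By \eqref{ddiv}, the transport terms become
\[
-h\sum_k\int_G\theta_ku_k\cdot\nabla(\pi_k\varphi_k)-\sum_{k<N}\int_G\big[\omega_k\theta_k-\omega_k^-(\theta_{k+1}-\theta_k)\big](\pi_{k+1}\varphi_{k+1}-\pi_k\varphi_k).
\]
This differs from $-(q^N/\pi,(u\cdot\nabla+\omega\pa_p)(\pi\varphi))$ by $O(h\|(U+\Lambda)y\|_1)$. The flux terms become
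\begin{equation}\label{fluxes}
\int_G\Big(J_N\varphi_N-J_0\varphi_1-\sum_{k=1}^{N-1}J_k(\varphi_{k+1}-\varphi_k)\Big).
\end{equation}
By Propositions \ref{p.layer} and \ref{p.var}, $q^N$ is bounded in $L^2(0,\T;BV(\M))$. The formulas above bound $\pa_tq^N$ in $L^2(0,\T;H^{-3}(\M))$. By \cite{Si}, a subsequence converges in $L^1$ and almost everywhere to a limit $q$. The sources then converge boundedly. The horizontal gradients and the lateral traces converge weakly.

If $\nu=0$, then $J_0=0$ and $J_N\varphi_N=O(h)$. If $\nu>0$, the piecewise linear interpolants of the $q_k$ are bounded in $L^2(0,\T;H^1(\M))$, so $q_1$ and $q_N$ converge weakly to the traces of $q$. In both cases \eqref{fluxes} tends to $\mathfrak b(q,\varphi)$. Hence $q$ satisfies \eqref{weak.q} with initial value $q^\ini$. The bounds on $\var q_j$ follow from lower semicontinuity, Fatou's lemma and \eqref{lad}.

\emph{Boundedness of $T$ when $\nu_T>0$.} We have $T\in L^2(0,\T;H^1)\cap L^4(\Sigma;C(\overline I))$. Also $\vn{\omega\pa_pT}{1}\le C\Lambda\var T$, so
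\[
\pa_tT\in L^2(0,\T;(H^1)')+L^{4/3}(\Sigma;L^1(I)).
\]
Let $\theta=T/\pi$ and $z=(\theta-l)^+$, where $l\ge1$ exceeds the initial and boundary data of $\theta$. By mollification in time, we may test with $z/\pi$. The transport terms vanish, and the boundary terms have the good sign. Moreover,
\[
\big(a\pa_p(\pi\theta),\pa_p(z/\pi)\big)\ge c\|\pa_pz\|^2-C\int_{\{\theta>l\}}\theta^2 .
\]
Let $O_l=\{\theta>l\}\subset(0,\T)\times\M$. Gronwall's inequality and the embedding $L^\infty L^2\cap L^2H^1\subset L^{10/3}$ give $\|z\|_{L^{10/3}((0,\T)\times\M)}^2\le Cl^2|O_l|$.

For $l_i=(2-2^{-i})l_0$ this yields $|O_{l_{i+1}}|\le C16^i|O_{l_i}|^{5/3}$. By \eqref{layer.en}, $|O_{l_0}|\le Cl_0^{-2}$. If $l_0$ is large, independently of $u$, then $|O_{l_i}|\to0$. So $\theta\le2l_0$.

\emph{Continuity in time.} For $\chi\in C_c^\infty(I)$, the function $\int_Iq\chi\,dp$ lies in $L^2(0,\T;H^1(G))$, and its time derivative lies in the dual space. So it is continuous with values in $L^2(G)$. Divide $I$ into $i$ equal intervals, and replace $q$ on each of them by such an average, with $\chi\ge0$ supported there and of integral one. The error in $L^1(\M)$ is at most $|I|\,\|\var q\|_1/i\le C/i$, uniformly in time. Hence $q\in C([0,\T];L^1)$. Since $q$ is bounded, $q\in C([0,\T];L^2)$.
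\end{proof}

\section{Global existence and uniqueness}\label{sec.pf}
Both parts of Theorem \ref{thm} rest on the following stability estimates. We write $\delta u=u-u^*$, and similarly for other differences.

\begin{prop}\label{p.stab}
Let $u,u^*\in\cU$ and $t\le\T$. The constants below depend on the bounds in $\cU$ and $\cQ$ of the functions involved.

{\rm(a)} If $u$ and $u^*$ solve \eqref{weak.u} with forces given by \eqref{def.F} for temperatures $T,T^*\in L^2(0,\T;L^2(I;H^1(G)))$, then
\[
\|\delta u\|_{\E(t)}^2\le C\|\delta u(0)\|^2+C\int_0^t\|\delta T\|_X^2 .
\]

{\rm(b)} If $q,q^*\in\cQ$ solve \eqref{weak.q} with velocities $u,u^*$ and the same boundary data, then
\[
\sup_{[0,t]}\|\delta q\|_X^2\le C\|\delta q(0)\|_X^2+C\|\delta u\|_{\E(t)}^2 .
\]
\end{prop}

\begin{proof}
(a) Both fields satisfy \eqref{dual}, so we may test the difference of the equations with $\delta u$. The transport of $\delta u$ by $(u,\omega)$ gives zero. An integration by parts gives $|(\delta F,\delta u)|\le C\|\delta T\|_X\|\nabla\delta u\|$. With $W^*$ and $\Lambda^*$ formed from $u^*$,
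\[
|(\delta u\cdot\nabla u^*+\delta\omega\,\pa_pu^*,\delta u)|\le\|\Lambda^*\|_2\|\vn{\delta u}2\|_4^2+C\|\nabla\delta u\|\,\|W^*\|_4\|\vn{\delta u}2\|_4 .
\]
By \eqref{lad} and Young's inequality,
\[
\frac d{dt}\|\delta u\|^2+\mu_u\|\nabla\delta u\|^2\le C(1+\|\Lambda^*\|_2^2+\|W^*\|_4^4)\|\delta u\|^2+C\|\delta T\|_X^2 .
\]
Gronwall's inequality gives (a).

(b) Fix $j$ and put $d=\delta q_j$. With homogeneous boundary conditions, $d$ satisfies weakly
\begin{equation}\label{eq.d}
\pa_td+\dv(ud)+\pa_p((\omega+\rho)d)-\mathcal Dd=\xi+\mathfrak m,
\end{equation}
where
\[
\xi=\delta\cS_j-\delta u\cdot\nabla q_j^*+\frac{\pi'}\pi(\omega d+\delta\omega\,q_j^*),\qquad \mathfrak m=-\delta\omega\,\pa_pq_j^* .
\]
For almost every $(t,x)$, $\delta\omega$ is Lipschitz in $p$ and vanishes at both ends of $I$. So $\mathfrak m$ is a finite measure on $I$, with $|\mathfrak m|(I)\le C\vn{\nabla\delta u}2\var q_j^*$.

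Let $\chi_j=1$, except that for $\nu_r>0$ we take $\chi_r=\exp\big(-\int_{p_1}^p\rho_r/(\nu_ra)\big)$. Then $\nu a\chi'+\rho\chi=0$ whenever $\nu>0$. We put
\[
y_j=\int_I\chi|d|\,dp,\qquad X_j=\int_I\chi u|d|\,dp,\qquad y=\sum_jy_j .
\]
We claim that, for $0\le\psi\in C^\infty(\overline G)$,
\begin{multline}\label{kato}
\frac d{dt}\int_Gy_j\psi+\mu_j\int_G\nabla y_j\cdot\nabla\psi\le\int_GX_j\cdot\nabla\psi\\
+\int_G\Big(C(1+\Lambda)y_j+\int_I\chi\,\xi\sgn d\,dp+|\mathfrak m|(I)\Big)\psi .
\end{multline}

Suppose first that $\nu>0$. Then $\mathfrak m$ is a function, $d\in L^2(0,\T;H^1)\cap L^\infty$, and $\pa_td\in L^2(0,\T;(H^1)')$. We test \eqref{eq.d} with $b_\lambda'(d)\chi\psi$. The Robin terms and the terms with $b_\lambda''$ are nonnegative. The transport by $(u,\omega)$ gives $-\int_\M b_\lambda(d)(\chi u\cdot\nabla\psi+\omega\chi'\psi)$. What remains of the vertical diffusion and the sedimentation is
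\[
\int_\M\big[(\nu a\chi'+\rho\chi)\,\pa_pb_\lambda(d)+\rho'\chi\,d\,b_\lambda'(d)\big]\psi\ge-C\int_\M|d|\psi .
\]
Letting $\lambda\to0$ gives \eqref{kato}.

Suppose now that $\nu=0$. We extend $d,\xi,\mathfrak m$ by zero to $p<p_1$. Let $K_\eta$ be a standard mollifier supported in $(0,\eta)$, and let a subscript $\eta$ denote convolution with it in $p$. For $p\in\overline I$, the function $(x,s)\mapsto K_\eta(p-s)\psi(x)$ vanishes on $\Gamma_0$, so it is admissible in \eqref{weak.q}. With $v=\omega+\rho$, we obtain on each level
\[
\pa_td_\eta+\dv(ud_\eta)+\pa_p(vd_\eta)-\mu\Delta d_\eta=\xi_\eta+\mathfrak m_\eta+R_\eta,\qquad \pa_nd_\eta=-\alpha_\ell d_\eta,
\]
where
\[
R_\eta=\big[\dv(ud_\eta)-(\dv(ud))_\eta\big]+\big[\pa_p(vd_\eta)-\pa_p(vd)_\eta\big].
\]
Both brackets tend to zero in $L^1(I)$ for almost every $(t,x)$. For the first, this holds because $\nabla d\in L^2(I)$ and $u$, $\dv u$, $d$ are bounded in $p$. For the second, it is the commutator lemma of Friedrichs and DiPerna--Lions \cite{DL}, since $v$ is Lipschitz in $p$. Also $\vn{R_\eta}1\le C(U\vn{\nabla d}2+1+\Lambda)$. By dominated convergence, $R_\eta\to0$ in $L^1((0,\T)\times\M)$.

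We test on each level with $b_\lambda'(d_\eta)\psi$ and integrate in $p$. Since $\dv u+\pa_pv=\rho'$, the transport terms produce
\[
\dv\big(u\,b_\lambda(d_\eta)\big)+\pa_p\big(v\,b_\lambda(d_\eta)\big)+O(\lambda).
\]
The integral of the middle term over $I$ is $\rho(p_0)b_\lambda(d_\eta(p_0))\ge0$, because $d_\eta(p_1)=0$. Furthermore $\vn{\mathfrak m_\eta}1\le|\mathfrak m|(I)$. We discard the nonnegative terms, let $\eta\to0$, and then let $\lambda\to0$. This proves \eqref{kato} in the second case.

Finally, put
\[
Z=\int_I\chi_rE(p,q)\,\big|q_r^\beta-(q_r^*)^\beta\big|\,dp,\qquad Y=C\vn{\delta u}2\vn{\nabla q^*}2+C\vn{\nabla\delta u}2\Big(1+\sum_j\var q_j^*\Big).
\]
By \eqref{structure},
\[
\int_I\chi\,\xi\sgn d\,dp+|\mathfrak m|(I)\le C(1+\Lambda)y+Y+\hat\sigma_jZ,
\]
with $\hat\sigma_r=-1$ and $\hat\sigma_j=|\sigma_j|/\min\chi_r$ for $j\neq r$. H\"older's inequality and \eqref{lad} give $\|Y\|_{L^{4/3}(\Sigma_t)}\le C\|\delta u\|_{\E(t)}$. Lemma \ref{lem.sys} with $y_b=0$ now yields (b).
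\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
\textbf{(i) Existence.} We start with $T^{(0)}=0$. Given $T^{(i)}$, let $u^{(i)}$ be the velocity from Corollary \ref{cor.u}, with the force \eqref{def.F} formed from $T^{(i)}$. Let $q^{(i+1)}$ be the solution from Corollary \ref{cor.q} with velocity $u^{(i)}$. All iterates with $i\geq1$ have the prescribed initial values.

The bound on $\nabla T^{(i)}$ in $L^2(0,\T;L^2)$ does not depend on the velocity. So the forces are uniformly bounded in $L^2(\Sigma;H^1(I))$. Hence the $u^{(i)}$ are uniformly bounded in $\cU$, and then the $q^{(i)}$ are uniformly bounded in $\cQ$.

Let $D_i(t)=\sup_{[0,t]}\|q^{(i+1)}-q^{(i)}\|_X^2$. For $i\ge2$, Proposition \ref{p.stab} gives
\[
D_i(t)\le C\|u^{(i)}-u^{(i-1)}\|^2_{\E(t)}\le C\int_0^tD_{i-1},
\]
with $C$ independent of $i$. Thus $D_i(\T)\le C^i/(i-1)!$. So $q^{(i)}$ converges in $C([0,\T];X)$, and $u^{(i)}$ converges in $\E(\T)$. By the $L^\infty$ bound, $q^{(i)}$ also converges in $C([0,\T];L^2)$.

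These convergences and the uniform bounds let us pass to the limit in \eqref{weak.u} and \eqref{weak.q}. By lower semicontinuity, the limit lies in $\cU\times\cQ$ and has $\var q_j\in L^\infty(0,\T;L^2(G))$.

\textbf{(ii) Uniqueness and continuous dependence.} For two solutions, the two parts of Proposition \ref{p.stab} combine to give
\[
\|\delta u\|^2_{\E(t)}+\sup_{[0,t]}\|\delta q\|_X^2\le C\big(\|\delta u(0)\|^2+\|\delta q(0)\|_X^2\big)+C\int_0^t\|\delta q\|_X^2 .
\]
Gronwall's inequality yields \eqref{cont.dep}, and hence uniqueness.

If $u^\ini\in\V$, then by Proposition \ref{p.stab}(a), $u$ is the velocity that Corollary \ref{cor.u} gives for the force formed from $T$. It therefore has the additional regularity stated there.
\end{proof}

\section{Appendix}
The first lemma takes the place of the logarithmic Sobolev inequality of \cite{CLT16,CLT17}. The functions $U$ and $W$ are formed from $u$ as in Section \ref{sec.main}.

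\begin{lemma}\label{lem.log}
Let $u\in H^1(I;H^1(G))$ satisfy $\|u\|_{L^m(\M)}\le K_0\sqrt m$ for all $m\ge4$. If $e\le A\le B$, $\|W\|_2^2\le A$ and $\|W\|^2_{H^1(G)}\le B$, then
\[
\int_GU^2W^2\le C(1+K_0^2)\,A\log B .
\]
\end{lemma}

\begin{proof}
On almost every vertical line,
\[
U^{m/2+1}\le\frac1{|I|}\int_I|u|^{m/2+1}+\Big(\frac m2+1\Big)\int_I|u|^{m/2}|\pa_pu|\le Cm\,\vn um^{m/2}\,W .
\]
Since $(Cm)^{4/(m+2)}$ is bounded, $U^2\le C\vn um^{2m/(m+2)}W^{4/(m+2)}$. We apply H\"older's inequality with exponents $(m+2)/2$ and $(m+2)/m$, and then \eqref{lad} with $s=2+8/m$:
\[
\int_GU^2W^2\le C\|u\|_{L^m(\M)}^{2m/(m+2)}\Big(\int_GW^{2+8/m}\Big)^{m/(m+2)}\le C(1+K_0^2)\,m\,A\,B^{4/m}.
\]
Now take $m=4\log B$.
\end{proof}

The second lemma concerns a system of parabolic inequalities on $G$. It requires no quantitative bound on the exchange term $Z$.

\begin{lemma}\label{lem.sys}
Let $t\le\T$. For $j\in\{T,v,c,r\}$, let $y_j\in C([0,t];L^2(G))\cap L^2(0,t;H^1(G))$ be nonnegative, and put $y=\sum_jy_j$. Suppose that, in $\mathcal D'(0,t)$ and for all $0\le\psi\in C^\infty(\overline G)$,
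\begin{equation}\label{sys}
\frac d{dt}\int_Gy_j\psi+\mu_j\int_G\nabla y_j\cdot\nabla\psi\le\int_GX_j\cdot\nabla\psi+\int_G(\Lambda_*y+Y+\hat\sigma_jZ)\psi+y_b\int_{\pa G}\psi .
\end{equation}
Here $|X_j|\le Uy$, and
\[
U\in L^4(\Sigma_t),\qquad \Lambda_*\in L^2(\Sigma_t),\qquad Y\in L^{4/3}(\Sigma_t),\qquad 0\le Z\in L^1(\Sigma_t).
\]
The constants satisfy $y_b\ge0$, $\hat\sigma_r=-1$, and $\hat\sigma_j\ge0$ for $j\ne r$. Then
\[
\sum_j\|y_j\|^2_{\E(t)}\le C\big(\|y(0)\|_2^2+\|Y\|^2_{L^{4/3}(\Sigma_t)}+y_b^2\big),
\]
where $C$ depends only on $G$, $\T$, the $\mu_j$, the $\hat\sigma_j$, and upper bounds for $\|U\|_{L^4}$ and $\|\Lambda_*\|_{L^2}$.
\end{lemma}

\begin{proof}
Put $n_r=y_r$, and $n_j=y_j+\hat\sigma_jy_r$ for $j\ne r$. In the inequality for $n_r$ we drop $-Z$. For $j\ne r$ we add $\hat\sigma_j$ times the inequality for $y_r$ to that for $y_j$, and $Z$ cancels. So $n_j$ satisfies an inequality of the form \eqref{sys} without $Z$, with the additional term $\hat\sigma_j(\mu_j-\mu_r)\int_G\nabla n_r\cdot\nabla\psi$ on the right.

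By density, these inequalities hold for all nonnegative $\psi\in H^1(G)$. We take Steklov averages in time, test with the average of $n_j\ge0$, and pass to the limit. We then multiply the inequality for $n_r$ by a large constant $K_1$ and sum. This absorbs the additional terms. Let
\[
\mathcal N=K_1\|n_r\|_2^2+\sum_{j\ne r}\|n_j\|_2^2,\qquad \mathcal B=\sum_j\|n_j\|^2_{H^1(G)} .
\]
For $s\le t$ we obtain
\begin{multline*}
\mathcal N(s)+c\int_0^s\mathcal B\le\mathcal N(0)+C\int_0^s\Big(\mathcal N+(\|U\|_4\|y\|_4+y_b)\mathcal B^{1/2}+\|\Lambda_*\|_2\|y\|_4^2\Big)\\
+C\|Y\|_{L^{4/3}(\Sigma_t)}\|y\|_{L^4(\Sigma_t)} .
\end{multline*}
By \eqref{lad}, $\|y\|_4^2\le C\mathcal N^{1/2}\mathcal B^{1/2}$. We apply Young's inequality, and then Gronwall's inequality with the integrable coefficient $1+\|U\|_4^4+\|\Lambda_*\|_2^2$. This gives
\[
\sup_{[0,t]}\mathcal N+\int_0^t\mathcal B\le C\big(\mathcal N(0)+y_b^2+\|Y\|_{L^{4/3}(\Sigma_t)}\|y\|_{L^4(\Sigma_t)}\big).
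\]
By \eqref{lad} again, $\|y\|_{L^4(\Sigma_t)}^2$ is bounded by a constant times the left-hand side. Young's inequality concludes the proof.
\end{proof}

\end{document}
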